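\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\calclayout

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Teich}{Teich}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\area}{area}

\begin{document}

\title[Amenability and Equilateral Triangulations]{Amenability, Equilateral Triangulations and Finite Type Maps}
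\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a non-amenable hyperbolic Riemann surface with injectivity radius bounded below has an equilateral triangulation whose triangles all have comparable hyperbolic size, and that a generic amenable one does not. The obstruction gives a negative answer to a question of Bishop and Rempe on finite type maps to hyperbolic surfaces. The construction also gives every proper subdomain of the plane an equilateral triangulation of Whitney type.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

We first fix some terminology. A hyperbolic Riemann surface $X$ carries its complete metric of curvature $-1$. We write $d_X$ for the distance, $\inj(X)$ for the infimum of the injectivity radius, and
\[ \lambda_0(X):=\inf\left\{\int_X|\nabla u|^2 : u\in C_c^\infty(X),\ \int_Xu^2=1\right\}. \]
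We call $X$ \emph{amenable} if $\lambda_0(X)=0$. A regular cover of a compact surface is amenable exactly when its deck group is \cite{Bro}. The Teichm\"uller space $\Teich(X)$ of quasiconformal deformations of $X$ is a complete metric space, and a property is \emph{generic} if it holds outside a meagre subset. A triangulation of $X$ is \emph{equilateral} if $X$ is conformally equivalent, triangle by triangle, to a surface glued from Euclidean equilateral triangles. Following Epstein \cite{Eps}, a holomorphic map $f$ from $X$ to a compact Riemann surface $Y$ has \emph{finite type} if it is a covering over the complement of a finite set and has no removable singularities at punctures.

A compact Riemann surface has an equilateral triangulation if and only if it is defined over a number field \cite{Bel}, \cite{VS}. Bishop and Rempe \cite{BR} proved that every non-compact Riemann surface has one, and hence has a finite type map to $\Chat$. They point out that a finite type map to a \emph{hyperbolic} $Y$ can only exist if $\inj(X)>0$ (in their terminology, if $X$ has uniformly perfect boundary), and in Section 1 of \cite{BR} they ask whether such maps exist on every $X$ with this property.

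This is a question about size. The freedom in the non-compact case comes from using ever smaller triangles near infinity, whereas the Schwarz lemma prevents a map to a hyperbolic surface from oscillating on small scales. It is therefore natural to ask, more generally, how much freedom remains when the triangles may not shrink.

\begin{definition}\label{uniformdef}
An equilateral triangulation of a hyperbolic surface is \emph{uniform} if there is $C<\infty$ such that every vertex has degree at most $C$ and every triangle has hyperbolic diameter between $1/C$ and $C$.
\end{definition}

A uniform triangulation can only exist if $\inj(X)>0$ (see Remark \ref{injrem}). Among such surfaces, the dividing line between rigidity and flexibility turns out to be amenability.

\begin{thmx}\label{thmA}
Let $X$ be a hyperbolic Riemann surface with $\inj(X)>0$.
\begin{enumerate}
\item If $X$ is not amenable, then $X$ has a uniform equilateral triangulation. The constant $C$ depends only on lower bounds for $\inj(X)$ and $\lambda_0(X)$.
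\item If $X$ is amenable, then a generic surface in $\Teich(X)$ has no uniform equilateral triangulation.
\end{enumerate}
\end{thmx}

The hypotheses are quasiconformally invariant. Thus every surface in $\Teich(X)$ has a uniform equilateral triangulation if and only if $X$ is not amenable. Part (1) applies, for instance, to every non-amenable regular cover of every compact hyperbolic surface, whether or not the latter is defined over a number field. In part (2) the word ``generic'' cannot be dropped, since a triangulation of a compact surface lifts to all its covers. We do not determine which individual amenable surfaces have uniform triangulations.

The obstruction behind part (2) allows any finite number of critical values, in any position. It settles the question of Bishop and Rempe, for all targets at once.

\begin{thmx}\label{thmB}
Let $X$ be a non-compact amenable hyperbolic surface whose injectivity radius lies between two positive constants, for example an infinite cyclic cover of a compact surface of genus two. Then a generic surface in $\Teich(X)$ admits no finite type map to any compact hyperbolic surface, although all surfaces in $\Teich(X)$ have uniformly perfect boundary.
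\end{thmx}

The construction behind part (1) also works in plane domains, with no hypothesis on the boundary, if size is measured against the distance to the boundary.

\begin{thmx}\label{thmC}
There is an absolute constant $C$ such that every domain $\Omega\subsetneq\C$ has an equilateral triangulation with vertex degrees at most $C$, in which every triangle $T$ satisfies, in the Euclidean metric,
\[ C^{-1}\dist(T,\partial\Omega)\leq\diam(T)\leq C\dist(T,\partial\Omega). \]
\end{thmx}

The closest earlier results are those of \cite{BR}, where the degrees are bounded, and Theorem B of Bishop, Lazebnik and Urba\'nski \cite{BLU}, where the triangles in a plane domain obey any prescribed \emph{upper} bound near the boundary. Neither gives a lower bound on the size of the triangles. We use a device from these papers which goes back to quasiconformal folding \cite{Bis}: equilateral grids are joined across thin strips, and the resulting dilatation is removed by a map close to the identity. The scheme of re-embedding the triangulated part into $X$ after each step is due to \cite{BR}. What is new here is a re-embedding theorem whose constants do not deteriorate as the triangulated part grows (Theorem \ref{correction}). For triangulations which respect the large-scale geometry but not the conformal structure, see \cite{GV}.

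The proof of Theorem \ref{thmA}(2) is a count per unit area, of the kind used in Gromov's theory of mean dimension \cite{Gro}. For compact surfaces of large genus, triangulated surfaces in Teichm\"uller balls were counted by Vasudevan \cite{Vas}. A different amenability dichotomy in Teichm\"uller theory, concerning the norm of the Poincar\'e series operator, is due to McMullen \cite{McM}.

Section \ref{sketch} describes the main ideas. Theorems \ref{thmA}(1) and \ref{thmC} are proved together in Sections \ref{charts}--\ref{outward}. Theorems \ref{thmA}(2) and \ref{thmB} are proved in Sections \ref{functions} and \ref{counting}, which do not depend on the construction.

\section{Sketch of the Proofs}\label{sketch}

A uniform triangulation carries a bounded amount of combinatorial information per unit area, yet it must encode the conformal structure of $X$ exactly. We proceed as in the expansion of a real number: choose a digit from a finite list, and carry the remainder to the next place.

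We begin with a triangulation $\mathcal{G}$ of $X$ which has bounded geometry but is not equilateral. The digits are subdivisions of a face of $\mathcal{G}$, which we call tiles. Declaring the triangles of a tile to be equilateral changes the conformal structure of the face. A finite list of tiles suffices to make this change small in the mean (Section \ref{tiles}).

The faces are sorted into layers by a Lipschitz function $\psi$ and are tiled one layer at a time. After tiling the layer near $\{\psi=t\}$, we need a quasiconformal self-map of $X$ which makes the new tiles equilateral and is conformal on the old ones. It may have a small dilatation on the next layer; this is the remainder, and it is absorbed in the next choice of tiles. We find such a map which moves a point $x$ by at most a small multiple of $e^{\psi(x)-t}$. These displacements are summable over the layers, so the triangles keep their size in the limit.

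To first order, the map is given by a vector field $v$ with prescribed $\dbar v$. The tangent bundle of $X$ is negatively curved, which is the wrong sign for solving this equation with bounds. But if $\lambda_0(X)>0$, there is a positive function $u$ with $\Delta u=-\lambda u$ for some $\lambda>0$. A multiple $\psi$ of $-\log u$ is then Lipschitz and so strongly subharmonic that the weight $e^{-\psi}$ reverses the sign. This is our only use of non-amenability. In a plane domain we take $\psi=-\log\dist(\cdot,\partial\Omega)$ and use an explicit kernel.

If $X$ is amenable, it has large regions, of area $V$ say, whose $R$-neighborhoods have comparable area. On such a neighborhood, a uniform triangulation or a finite type map has one of $A^V$ approximate forms, with $A$ independent of $R$. This form determines the deformation of the region up to an error which tends to $0$ as $R\rightarrow\infty$. On the other hand, the number of independent moduli of the region is proportional to $V$. Giving each of them sufficiently many values produces more than $A^V$ distinguishable deformations.

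Sections \ref{charts} and \ref{tiles} construct $\psi$, $\mathcal{G}$ and the tiles. Section \ref{layers} carries out the induction assuming Theorem \ref{correction}, which is then proved in Sections \ref{linear} and \ref{outward}. Section \ref{functions} shows that the approximate form determines the deformation, and Section \ref{counting} contains the count.

\section{Charts and a Level Function}\label{charts}

We now set up notation that covers Theorems \ref{thmA}(1) and \ref{thmC} simultaneously. For background on quasiconformal maps see \cite{AIM}. The Beltrami coefficient of a map $h$ is denoted by $\mu(h)$.

\begin{notation}\label{cases}
In Sections \ref{charts}--\ref{outward} we are in one of two cases.
\begin{itemize}
\item In the \emph{hyperbolic case}, $\inj(X)\geq r_0$ and $\lambda_0(X)\geq\lambda$, where $0<r_0\leq1$ and $\lambda>0$. We put $r:=10^{-5}r_0$ and $d:=d_X/(2r)$. The \emph{standard chart} at $x$ is $\zeta\mapsto\pi(r\zeta)$, where $\pi:\D\rightarrow X$ is a universal covering with $\pi(0)=x$.
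\item In the \emph{planar case}, $X=\Omega\subsetneq\C$ and $\delta(z):=\dist(z,\partial\Omega)$. We put $r:=10^{-5}$ and let $d$ be the distance of the metric $|dz|/(r\delta(z))$. The \emph{standard chart} at $x$ is $\zeta\mapsto x+r\delta(x)\zeta$.
\end{itemize}
Unless other dependence is indicated, constants depend only on $r_0$ and $\lambda$ in the first case and are absolute in the second.
\end{notation}

The metric $d$ is complete. The standard charts are injective on $\{|\zeta|<100\}$, where the density of $d$ is within one percent of $1$, and their transition maps have uniformly bounded derivatives. We let $B(x,s)$ be the image of $\{|\zeta|<s\}$ under the chart at $x$. For a function, vector field or Beltrami form $f$, we let $\|f\|_{k,x}$ be its $C^{k,1/2}$ norm on $B(x,1)$ in this chart.

Fix a maximal $1$-separated set $\{x_j\}$ in $(X,d)$. The discs $B(x_j,10)$ have bounded overlap. Fix also a partition of unity $\{\chi_j\}$ with uniformly bounded derivatives, where $\chi_j$ is supported in $B(x_j,2)$.

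\begin{rem}\label{nearid}
Let $0<s\leq10$. A continuous map $X\rightarrow X$ which moves points by at most $s/3$ and is injective on each $B(x,s)$ is injective, open and proper. Hence it is a homeomorphism.

Let $\mathcal{Q}_K$ be the family of $K$-quasiconformal homeomorphisms of $X$ which move points by at most $1$. The usual compactness and distortion theorems, applied in the standard charts, show that $\mathcal{Q}_K$ is compact under locally uniform convergence, and that its elements and their inverses have a common modulus of continuity. They also give $\area(\Phi(E))\leq C\area(E)^c$ for $\Phi\in\mathcal{Q}_K$ and $E\subset B(x,10)$. The modulus of continuity and the constants $C,c>0$ depend only on $K$.
\end{rem}

\begin{definition}\label{psidef}
In the planar case let $\psi:=-\log\delta$. In the hyperbolic case $X$ is non-compact and $\lambda\leq\lambda_0(X)$, so by Theorem 2.1 of \cite{Sul} there is a positive function $u$ with $\Delta u=-\lambda u$. Here $\Delta$ is the Laplacian of the metric of curvature $-1$. We let $\psi:=-(8/\lambda)\log u$, so that
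\begin{equation}\label{subharm}
\Delta\psi=\frac8\lambda\left(\lambda+|\nabla\log u|^2\right)\geq8.
\end{equation}
\end{definition}

In both cases $\psi$ is Lipschitz for $d$. In the hyperbolic case this holds because Harnack's inequality and the interior gradient estimate, applied on $\D$, give $|\nabla u|\leq Cu$. We fix a constant $b\geq1$ such that
\begin{equation}\label{bdef}
|\psi(x)-\psi(y)|\leq b\quad\textrm{whenever }d(x,y)\leq100.
\end{equation}
Let $T_0$ be a closed Euclidean equilateral triangle of side $1$.

\begin{lem}\label{mesh}
There is a triangulation $\mathcal{G}$ of $X$ of bounded degree whose faces have $d$-diameter at most $3$, and for each face $F$ an orientation-preserving diffeomorphism $p_F:T_0\rightarrow F$, such that:
\begin{enumerate}
\item $p_F$ and $p_F^{-1}$ have uniformly bounded $C^2$ norms in the standard charts;
\item on a common edge of $F$ and $F'$, the maps $p_F$ and $p_{F'}$ differ by an isometry between sides of $T_0$.
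\end{enumerate}
\end{lem}

\begin{proof}
In the hyperbolic case, take the Delaunay decomposition of $\{x_j\}$ and cut each cell into triangles by diagonals. In the metric $d$ these geodesic triangles have sides at least $1$ and circumradius at most $1$. They therefore lie in a compact family of non-degenerate triangles. Lift $F$ to the hyperboloid model in $\R^3$, map $T_0$ affinely onto the flat triangle with the same vertices, and project radially. This defines $p_F$. Its restriction to an edge depends only on the endpoints of that edge.

In the planar case, take the maximal dyadic squares $Q$ of side at most $r\dist(Q,\C\setminus\Omega)$. Their sides are comparable to $r\delta$, and the sides of touching squares differ by a factor of at most $2$. Join the center of each square to all corners of squares lying on its boundary. The resulting triangles have finitely many shapes, and we take $p_F$ affine.
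\end{proof}

\section{A Finite Family of Tiles}\label{tiles}

Here we approximate conformal structures on $T_0$ by equilateral ones, keeping the subdivision of the boundary fixed. Interpolations of the same kind, for rectangles and strips, appear in \cite{BR} and \cite{BLU}.

\begin{definition}
A \emph{tile of order $N$} is a triangulation of $T_0$ by Euclidean triangles whose vertices on $\partial T_0$ divide each side into $N$ equal parts. Its \emph{coefficient} $\tau$ equals, on each triangle, the Beltrami coefficient of an orientation-preserving affine map of that triangle onto $T_0$.
\end{definition}

For $k_0<1$ and $M<\infty$, let $\mathcal{M}(k_0,M)$ be the set of functions $\nu:T_0\rightarrow\C$ with $|\nu|\leq k_0$ and $C^{0,1/2}$ norm at most $M$.

\begin{prop}\label{tileprop}
For each $k_0<1$ there is $\alpha>0$ with the following property. Given $M$ and $\varepsilon>0$, there is a finite family of tiles of one order $N$, with all angles at least $\alpha$, such that for every $\nu\in\mathcal{M}(k_0,M)$ some tile in the family satisfies $\int_{T_0}|\tau-\nu|\leq\varepsilon$.
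\end{prop}

\begin{proof}
In this proof, implied constants depend only on $k_0$.

Consider first a trapezoid with height $\simeq1$ and legs of length $O(1)$, whose parallel sides are divided into segments of length $\simeq1$. We claim it can be triangulated, with no new vertices, by triangles whose angles are bounded below. Parametrize both parallel sides affinely by $[0,1]$ in the same direction. Start from one leg, and repeatedly advance on the side whose next vertex has the smaller parameter, joining the two current vertices after each move. Points with equal parameters are at distance $O(1)$, so each new edge has length $O(1)$. Each triangle also has base and height $\simeq1$, and the claim follows.

Now let $\nu$ be constant and let $n$ be large. An affine map with coefficient $\nu$ takes $T_0$ to a triangle $T_1$ with sides $\simeq n$, angles bounded below, and horizontal base. Divide each side of $T_1$ into $n$ equal parts. Let $T_2\subset T_1$ be the triangle of points at distance at least $1$ from $\partial T_1$, and divide its base into segments of length $\simeq1$.

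Lay down a unit equilateral grid with one family of lines horizontal. Keep the horizontal lines which cross $T_2$ at height at least $1$ from both its base and its apex. On each, mark the two points of $\partial T_2$, together with the grid points between them that are at distance at least $1$ from both. These lines cut $T_2$ into trapezoids and one triangle similar to $T_2$. Between two consecutive lines, the grid triangles with three marked vertices form a contiguous block, possibly empty. Keep these triangles, and keep the triangle at the apex. The rest of $T_2$ consists of trapezoids as in the claim. The region between $\partial T_1$ and $\partial T_2$ consists of three more. Triangulate all of them.

This triangulates $T_1$ with angles bounded below, and all triangles outside an $O(1)$-neighborhood of $\partial T_1$ are equilateral. Pulling back to $T_0$, we obtain a tile of order $n$ with angles at least $\alpha=\alpha(k_0)$, and with $\tau=\nu$ off a set of area $O(1/n)$.

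For general $\nu$, cut $T_0$ into $m^2$ congruent equilateral triangles. On each one, replace $\nu$ by one of its values there and use the construction above. The pieces fit together into a tile of order $N=mn$, with
\[ \int_{T_0}|\tau-\nu|\leq Mm^{-1/2}+O(1/n). \]
Choose $m$ and $n$ so that this is at most $\varepsilon/2$. The set $\mathcal{M}(k_0,M)$ is compact in $L^1$, so it suffices to take the tiles belonging to a finite $\varepsilon/2$-net.
\end{proof}

\section{Triangulating Layer by Layer}\label{layers}

In this Section we deduce Theorems \ref{thmA}(1) and \ref{thmC} from the following statement. Its essential feature is that $\varepsilon$ does not depend on $t$.

\begin{thm}\label{correction}
For all $k<1$ and $\eta>0$ there is $\varepsilon>0$ such that the following holds for every $t\in\R$. Let $\mu$ be a Beltrami coefficient on $X$ which vanishes outside $\{t-11b\leq\psi\leq t+b\}$ and satisfies
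\begin{equation}\label{smallmean}
\|\mu\|_\infty\leq k,\qquad\int_{B(x,10)}|\mu|\leq\varepsilon\quad\textrm{for all }x\in X.
\end{equation}
Then there is a quasiconformal homeomorphism $H:X\rightarrow X$ such that:
\begin{enumerate}
\item $\mu(H)=\mu+\nu$, where $\nu$ vanishes on $\{\psi<t+4b\}$ and $\|\nu\|_{0,x}\leq\eta$ for all $x$;
\item $H$ is the identity on $\{\psi>t+6b\}$;
\item $d(H(x),x)\leq\eta e^{\psi(x)-t}$ for all $x$.
\end{enumerate}
\end{thm}

We choose constants in the following order. By Lemma \ref{mesh} and the chain rule, there are $k_0<1$ and $M$ such that $\mu(h\circ p_F)$ lies in $\mathcal{M}:=\mathcal{M}(k_0,M)$ whenever $\mu(h)$ agrees on $F$ with a form $\nu$ satisfying $\sup_x\|\nu\|_{0,x}\leq1/2$. Take $\alpha$ from Proposition \ref{tileprop}. Let $k_1\in[k_0,1)$ bound the coefficient of every tile with angles at least $\alpha$. Choose $K$ so that a quasiconformal map $\Phi$ with $|\mu(\Phi\circ p_F)|\leq k_1$ for all $F$ is $K$-quasiconformal. Take $\varepsilon$ from Theorem \ref{correction} for
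\[ k:=\frac{2k_1}{1+k_1^2},\qquad\eta:=\frac{e^{-11b}}{2}. \]
Finally, fix the finite family of tiles given by Proposition \ref{tileprop} for a precision $\varepsilon'$. This precision is specified in the next proof and depends only on the constants already chosen.

For $m\in\mathbb{Z}$, the $m$th \emph{layer} $\mathcal{F}_m$ consists of the faces $F$ of $\mathcal{G}$ with
\[ 10b(m-1)<\min_F\psi\leq10bm. \]
A layer may be empty or infinite.

\begin{lem}\label{induction}
Fix $n_0\in\mathbb{Z}$. For each $n\geq n_0$ there is $\Phi_n\in\mathcal{Q}_K$ such that, for every $m$ and every $F\in\mathcal{F}_m$:
\begin{enumerate}
\item if $m\leq n_0$, then $\Phi_n$ is conformal inside $F$;
\item if $n_0<m\leq n$, then $\mu(\Phi_n\circ p_F)$ is the coefficient of a tile in our family;
\item if $m=n+1$, then $\mu(\Phi_n\circ p_F)\in\mathcal{M}$;
\item if $m\geq n+2$, then $\Phi_n$ is the identity on $F$;
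\item if $m\leq n+2$, then $d(\Phi_n(x),x)\leq1-2^{m-n-2}$ for $x\in F$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Phi_{n_0}$ be the identity. Suppose $\Phi_{n-1}$ is given, and put $t:=10bn$. For $F\in\mathcal{F}_n$ we have $\nu_F:=\mu(\Phi_{n-1}\circ p_F)\in\mathcal{M}$. Choose a tile whose coefficient $\tau_F$ satisfies $\int|\tau_F-\nu_F|\leq\varepsilon'$.

Define $\mu$ on $\Phi_{n-1}(F)$ by requiring that $\mu(h\circ\Phi_{n-1}\circ p_F)=\tau_F$ whenever $\mu(h)=\mu$. Put $\mu=0$ off these sets. By the chain rule,
\[ |\mu|\circ\Phi_{n-1}\circ p_F=\left|\frac{\tau_F-\nu_F}{1-\overline{\nu_F}\tau_F}\right|\leq k. \]
The middle term is at most $\sqrt{\varepsilon'}/(1-k_1)$ off a set of area at most $\sqrt{\varepsilon'}$. Each disc $B(x,10)$ meets boundedly many of the sets $\Phi_{n-1}(F)$. So the area estimate in Remark \ref{nearid} gives (\ref{smallmean}) if $\varepsilon'$ is small enough, independently of $n$ and $n_0$. By (\ref{bdef}), $\mu$ vanishes outside $\{t-11b\leq\psi\leq t+b\}$. Let $H$ and $\nu$ be given by Theorem \ref{correction}, and set
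\[ \Phi_n:=H\circ\Phi_{n-1}. \]

Let $F\in\mathcal{F}_m$. If $m\leq n$, then $\psi\leq t+b$ on $\Phi_{n-1}(F)$, so $\mu(H)=\mu$ there. As $\mu=0$ almost everywhere on this set when $m<n$, we obtain (1) and (2). If $m=n+1$, then $\Phi_{n-1}$ is the identity on $F$ and $\mu(H)=\nu$ almost everywhere on $F$. This gives (3). If $m\geq n+2$, then $\psi>t+10b$ on $F$, which gives (4) and the case $m=n+2$ of (5).

For $m\leq n+1$ and $x\in F$ we have $\psi(\Phi_{n-1}(x))\leq10bm+b$. Hence
\[ d(\Phi_n(x),\Phi_{n-1}(x))\leq\eta e^{11b}e^{10b(m-n-1)}\leq2^{m-n-2}, \]
and (5) follows from the corresponding bound for $\Phi_{n-1}$. Finally, (1)--(5) imply that $\Phi_n\in\mathcal{Q}_K$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmA}(1) and \ref{thmC}, assuming Theorem \ref{correction}]
For each $n\geq1$, let $\Psi_n$ be the map $\Phi_n$ of Lemma \ref{induction} with $n_0=-n$. There are finitely many tiles and countably many faces. So along a subsequence the tile on each face is eventually constant, and $\Psi_n$ converges to some $\Phi\in\mathcal{Q}_K$.

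Transport the limiting tiles to the faces by the maps $p_F$. They have the same order, so by Lemma \ref{mesh}(2) they form a triangulation $\mathcal{T}$ of $X$. Its degrees are bounded, and the $d$-diameters of its triangles lie between a positive constant and $3$.

Let $E$ be the surface glued from equilateral triangles in the pattern of $\mathcal{T}$. Let $p:E\rightarrow X$ be the homeomorphism given on each triangle by an affine map into $T_0$ followed by $p_F$. Inside any given triangle, $\Psi_n\circ p$ is conformal for large $n$ in our subsequence, and hence so is $\Phi\circ p$. Edges and vertices are removable, so $\Phi\circ p:E\rightarrow X$ is conformal. Thus $\Phi(\mathcal{T})$ is an equilateral triangulation of $X$.

By Remark \ref{nearid}, the $d$-diameters of its triangles lie between a positive constant and $5$. In the hyperbolic case this says that $\Phi(\mathcal{T})$ is uniform. In the planar case it is the estimate of Theorem \ref{thmC}.
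\end{proof}

\section{Solving the Linear Problem}\label{linear}

We begin the proof of Theorem \ref{correction} with its infinitesimal version. For $t\in\R$, let $L_t:=\{\psi\leq t+12b\}$ in the hyperbolic case and $L_t:=\{|\psi-t|\leq12b\}$ in the planar case. Let $\mathcal{B}_t$ be the Banach space of Beltrami forms $f$ which vanish outside $L_t$ and have finite norm
\[ \|f\|:=\sup_{x\in X}e^{t-\psi(x)}\|f\|_{0,x}. \]

\begin{prop}\label{linprop}
There is a linear operator $P$ from $\mathcal{B}_t$ to vector fields on $X$ such that $\dbar Pf=f$ and
\begin{equation}\label{Pbound}
\|Pf\|_{1,x}\leq Ce^{\psi(x)-t}\|f\|\quad\textrm{whenever }\psi(x)\leq t+13b.
\end{equation}
The constant $C$ does not depend on $t$.
\end{prop}

\begin{proof}
By the interior Schauder estimate for $\dbar$, it suffices to bound the $L^2$ norm of $Pf$ on $B(x,2)$, in the standard chart, by the right side of (\ref{Pbound}).

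\emph{The planar case.} We modify the Cauchy kernel as in the proof of Mergelyan's theorem. Let $a(w)$ be a measurable choice of a point of $\partial\Omega$ nearest to $w$, and put
\[ Pf(z):=\frac1\pi\int_\Omega\frac{f(w)}{z-w}\left(\frac{w-a(w)}{z-a(w)}\right)^2dA(w). \]
The kernel is $O(|w|^{-3})$ for large $w\in L_t$, locally uniformly in $z\in\Omega$. It differs from $1/(z-w)$ by a holomorphic function of $z\in\Omega$. Hence $\dbar Pf=f$.

Put $s:=e^{-t}$. For $w\in L_t$ we have $|f(w)|\leq C\|f\|$ and $|w-a(w)|\leq Cs$. For $z\in B(x,2)$ we have $|z-a(w)|\geq\delta(z)\geq s/C$, and consequently $s+|z-w|\leq C|z-a(w)|$. Therefore
\[ |Pf(z)|\leq C\|f\|\int_\C\frac{s^2\,dA(w)}{|z-w|(s+|z-w|)^2}\leq Cs\|f\|. \]
Passing to the standard chart divides a vector field by $r\delta(x)=re^{-\psi(x)}$, and the bound follows.

\emph{The hyperbolic case.} Here lengths and areas refer to the metric $\rho|dz|$ of curvature $-1$. We use H\"ormander's theorem in the following form. If $\varphi$ is smooth, $\Delta\varphi\geq4$, and $g$ is a compactly supported bounded Beltrami form, then there is a vector field $v$ with
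\begin{equation}\label{horm}
\dbar v=g,\qquad\int_X|v|^2e^{-2\varphi}\leq C\int_X|g|^2e^{-2\varphi}.
\end{equation}
Indeed, $g$ is a $(1,1)$-form with values in the square of the tangent bundle. Give this bundle the metric $e^{-W}:=\rho^4e^{-2\varphi}$. Then
\[ W_{z\overline z}=\rho^2(2\Delta\varphi-4)/4\geq\rho^2, \]
and (\ref{horm}) is the $L^2$ estimate for a uniformly positive line bundle on a complete K\"ahler manifold (see Chapter VIII of \cite{Dem}). The solution of least norm depends linearly on $g$.

To pass from integral bounds to uniform ones, we use the familiar method of adding a weight which decays away from the data. Define $w_j$ on $X$ by its lift
\[ w_j(z):=\sum_p\cosh^{-2}d_\D(z,p), \]
where $p$ runs over the lifts of $x_j$. The lifts of all the points $x_j$ form a uniformly separated subset of $\D$, and a ball of radius $R$ has area $O(e^R)$. So each $w_j$ is smooth, and
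\begin{equation}\label{sumw}
\sum_jw_j\leq C.
\end{equation}
Moreover $\log w_j$ is $2$-Lipschitz, and $w_j\geq1/2$ on the support of $\chi_j$. We have
\[ \Delta\log\cosh d_\D(\cdot,p)=1+\cosh^{-2}d_\D(\cdot,p)\leq2. \]
Since $\Delta\log\sum e^{u_i}\geq\inf_i\Delta u_i$, it follows that $\Delta\log w_j\geq-4$. By (\ref{subharm}), we may therefore take $\varphi=\psi+\log w_j$ in (\ref{horm}).

Let $v_j$ be the solution of least norm for this weight and for $g=\chi_jf$. The right side of (\ref{horm}) is at most $Ce^{-2t}\|f\|^2$. As $\varphi$ is Lipschitz, we get
\[ \|v_j\|_{L^2(B(x,2))}\leq Ce^{\psi(x)-t}w_j(x)\|f\|\quad\textrm{for all }x\in X. \]
By (\ref{sumw}), the series $Pf:=\sum_jv_j$ converges locally in $L^2$ and has the required bound. It satisfies $\dbar Pf=\sum_j\chi_jf=f$.
\end{proof}

\section{Moving a Dilatation Outward}\label{outward}

The coefficient in Theorem \ref{correction} is small only in the mean. We first exchange it for one that is small in the H\"older norm, by averaging local solutions with a center of mass (compare \cite{Kar}).

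\begin{lem}\label{smoothing}
For all $k<1$ and $\eta'>0$ there is $\varepsilon>0$ with the following property. If $\mu$ satisfies (\ref{smallmean}), then there are a quasiconformal homeomorphism $\theta:X\rightarrow X$ and a smooth Beltrami coefficient $\mu'$ such that:
\begin{enumerate}
\item $d(\theta(x),x)\leq\eta'$ and $\|\mu'\|_{0,x}\leq\eta'$ for all $x$;
\item $\theta(x)=x$ and $\mu'(x)=0$ if $x$ is at distance more than $20$ from the support of $\mu$;
\item if $h$ is quasiconformal and $\mu(h)=\mu'$ on a measurable set $E$, then $\mu(h\circ\theta)=\mu$ almost everywhere on $\theta^{-1}(E)$.
\end{enumerate}
\end{lem}

\begin{proof}
In the standard chart at $x_j$, let $\phi_j$ be the principal solution of the Beltrami equation whose coefficient is $\mu$ on $B(x_j,10)$ and $0$ elsewhere. As $\varepsilon\rightarrow0$, these maps tend to the identity, uniformly in $j$ and $\mu$. We regard $\phi_j$ as a map $B(x_j,10)\rightarrow X$.

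Let $\theta(x)$ be the barycenter of the points $\phi_j(x)$ with weights $\chi_j(\phi_j(x))$. Only indices with $x\in B(x_j,3)$ contribute, and the sum of the weights is close to $1$. In the planar case the barycenter is the weighted mean. In the hyperbolic case we lift the points to the hyperboloid near a lift of $x$, take the weighted sum in $\R^3$, and project radially. In both cases the barycenter is a smooth function of the points and weights, and it equals $y$ when all the points equal $y$.

Fix $i$. If $j$ contributes somewhere on $B(x_i,3)$, then $B(x_i,3)\subset B(x_j,10)$. Hence $g_{ji}:=\phi_j\circ\phi_i^{-1}$ is holomorphic on $B(x_i,2.9)$. It is uniformly close to the identity, and so it is $C^2$ close on $B(x_i,2.8)$. Now $G_i:=\theta\circ\phi_i^{-1}$ is the barycenter of the boundedly many maps $g_{ji}$, with weights $\chi_j\circ g_{ji}$. Therefore $G_i$ is smooth, and it tends to the identity in $C^2(B(x_i,2.8))$ as $\varepsilon\rightarrow0$, uniformly in $i$ and $\mu$.

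It follows that $\theta=G_i\circ\phi_i$ is injective and uniformly quasiconformal on $B(x_i,2.5)$. Every $B(x,1)$ lies in such a disc, so $\theta$ is a homeomorphism by Remark \ref{nearid}. On $B(x_i,2.5)$ put
\[ \mu':=\mu(G_i^{-1})=\mu(\phi_i\circ\theta^{-1}). \]
These definitions agree on overlaps, because all the maps $\phi_i$ have coefficient $\mu$. Then (1) holds for small $\varepsilon$, and (3) follows from the chain rule. Finally, (2) holds because $\phi_j$ is the identity when $\mu$ vanishes on $B(x_j,10)$.
\end{proof}

Next we turn small vector fields into maps. In the planar case let $a:=0$. In the hyperbolic case, work on $\D$ and let $a(z):=\overline z/(1-|z|^2)$. Define
\[ h_v(z):=z+\frac{v(z)}{1+a(z)v(z)}. \]
In the hyperbolic case $h_v(z)$ is the image of $v(z)/(1-|z|^2)$ under the automorphism $\xi\mapsto(z+\xi)/(1+\overline z\xi)$. So the construction commutes with $\Aut(\D)$ and descends to $X$. Since $a_z=a^2$, differentiation gives
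\begin{equation}\label{muhv}
\mu(h_v)=\frac{\dbar v-Q(v)}{1+\nabla v},\qquad\textrm{where }\nabla v:=v_z+2av\textrm{ and }Q(v):=a_{\overline z}v^2.
\end{equation}
Here $\nabla v$ is a function on $X$ and $Q(v)$ is a Beltrami form. Note that $Q=0$ in the planar case.

\begin{proof}[Proof of Theorem \ref{correction}]
Let $\eta'\in(0,1)$ be small, and take $\varepsilon$, $\theta$ and $\mu'$ from Lemma \ref{smoothing}. By (\ref{bdef}),
\begin{equation}\label{thetasupp}
\theta(x)=x\textrm{ and }\mu'(x)=0\quad\textrm{unless }t-12b\leq\psi(x)\leq t+2b.
\end{equation}
Let $\chi$ be the sum of those $\chi_j$ with $\psi(x_j)\leq t+5b$. Then $\chi$ has uniformly bounded derivatives, $\chi=1$ on $\{\psi\leq t+4b\}$, and $\chi=0$ on $\{\psi>t+6b\}$. For $f\in\mathcal{B}_t$ put
\[ \Lambda(f):=\mu'\cdot(1+\nabla Pf)+\chi\,Q(Pf). \]
In both cases $\Lambda(f)$ vanishes outside $L_t$, so only points with $\psi(x)\leq t+13b$ contribute to its norm. By (\ref{Pbound}) and (\ref{thetasupp}),
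\[ \|\Lambda(0)\|\leq C\eta',\qquad\|\Lambda(f)-\Lambda(g)\|\leq C\left(\eta'+\|f\|+\|g\|\right)\|f-g\|, \]
with $C$ independent of $t$. For small $\eta'$, the map $\Lambda$ is thus a contraction of the ball $\{\|f\|\leq2C\eta'\}$. Let $f$ be its fixed point, and put $v:=Pf$ and $h:=h_{\chi v}$.

We have $\|\chi v\|_{1,x}\leq C\eta'e^{\psi(x)-t}$ for all $x$, and the left side vanishes if $\psi(x)>t+7b$. So $h$ is $C^1$ close to the identity in every standard chart, and it is a diffeomorphism of $X$ by Remark \ref{nearid}. Since $\dbar v=\Lambda(f)$, formula (\ref{muhv}) shows that $\mu(h)=\mu'$ on $\{\psi<t+4b\}$. It also shows that $\nu:=\mu(h)-\mu'$ satisfies $\|\nu\|_{0,x}\leq C\eta'$ for all $x$.

Let $H:=h\circ\theta$. The map $\theta$ takes $\{\psi\leq t+2b\}$ into $\{\psi<t+4b\}$, so $\mu(H)=\mu$ on the former set by Lemma \ref{smoothing}(3). On $\{\psi>t+2b\}$ we have $H=h$ and $\mu=\mu'=0$, so $\mu(H)=\nu$ there. Hence $\mu(H)=\mu+\nu$, and $H$ is the identity on $\{\psi>t+6b\}$.

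Finally, $h$ moves a point $y$ by at most $C\eta'e^{\psi(y)-t}$. By (\ref{thetasupp}), $\theta$ moves a point $x$ by at most $\eta'e^{12b}e^{\psi(x)-t}$. All three conclusions follow once $\eta'$ is small enough in terms of $\eta$.
\end{proof}

\section{Uniform Meromorphic Functions}\label{functions}

We now turn to Theorems \ref{thmA}(2) and \ref{thmB}. This Section places both kinds of objects in one class of meromorphic functions, and proves that the class is rigid. From here on, balls are hyperbolic and $d_{\Chat}$ is the spherical distance. We recall that $K$-quasiconformal self-maps of $\D$ are quasi-isometries and are uniformly continuous for $d_\D$, with bounds depending only on $K$.

\begin{definition}\label{Nm}
For an integer $m\geq1$, let $\mathcal{N}_m$ be the set of pairs $(f,S)$, with $f$ meromorphic on $\D$ and $\emptyset\neq S\subset\Chat$, such that:
\begin{enumerate}
\item $S$ is $1/m$-separated and contains the critical values of $f$;
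\item $f$ is $m$-Lipschitz from $d_\D$ to $d_{\Chat}$;
\item the image of every closed ball of radius $1$ has diameter at least $1/m$.
\end{enumerate}
A meromorphic function on a hyperbolic surface is \emph{$m$-uniform} if its lift to $\D$ belongs to such a pair, and \emph{uniform} if it is $m$-uniform for some $m$.
\end{definition}

The family $\mathcal{N}_m$ is invariant under precomposition with $\Aut(\D)$. By the theorems of Arzel\`a--Ascoli and Hurwitz, it is compact under locally uniform convergence of $f$ and Hausdorff convergence of $S$.

\begin{lem}\label{tritofun}
A hyperbolic surface with a uniform equilateral triangulation carries a uniform meromorphic function.
\end{lem}

\begin{proof}
Let $f$ be the Belyi function of the triangulation \cite{VS}. It maps each triangle of the barycentric subdivision conformally onto a half-plane, taking vertices, edge midpoints and centers to $\infty$, $1$ and $-1$. These are its only critical values.

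Map the open star of each vertex $v$ conformally onto $\D$, with $v$ going to $0$. Up to rotation, the expression of $f$ in this chart depends only on the degree of $v$. So it is one of finitely many non-constant functions. For the same reason, the barycentric triangles at $v$ lie in a fixed disc $\{|z|\leq r_1\}$ with $r_1<1$.

The inverse of the chart lifts to a univalent map $\D\rightarrow\D$. Let $s_v\leq1$ be the hyperbolic norm of its derivative at $0$. By the Schwarz lemma and Koebe's theorem, the norm of the derivative is comparable to $s_v$ on $\{|z|\leq r_1\}$. Comparing two charts at the midpoint of an edge, we see that adjacent vertices have comparable $s_v$. So every triangle at $v$ has diameter $O(s_v)$, and hence $s_v$ is bounded below. Thus the hyperbolic metric is uniformly comparable to $|dz|$ on $\{|z|\leq r_1\}$ in every chart. Conditions (2) and (3) of Definition \ref{Nm} follow.
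\end{proof}

\begin{rem}\label{injrem}
The same estimates show that every point is the center of a ball of definite radius contained in an open star. So a surface with a uniform equilateral triangulation has $\inj(X)>0$.
\end{rem}

\begin{lem}\label{fttofun}
Suppose the injectivity radius of $X$ lies between two positive constants, and $X$ has a finite type map to a compact hyperbolic surface. Then $X$ carries a uniform meromorphic function.
\end{lem}

\begin{proof}
Let $F:X\rightarrow Y$ be the map, a covering over the complement of the finite set $S$. Let $R_0$ be an upper bound for the injectivity radius. Choose $c>0$ so that every subset of $Y$ of diameter less than $c$ lies in a Jordan domain containing at most one point of $S$.

We claim that the image of every closed ball of radius $R_0$ has diameter at least $c$. Otherwise the ball lies in a component $V$ of the preimage of such a Jordan domain. The set $V\setminus F^{-1}(S)$ covers a disc or a punctured disc, so it is itself conformally a disc or a punctured disc. The ball contains a loop which is essential in $X$, and we may push this loop off $F^{-1}(S)$. Hence $V\setminus F^{-1}(S)$ is a punctured disc whose generating loop is essential in $X$. By the Schwarz lemma this loop has arbitrarily short representatives in $X$, contradicting $\inj(X)>0$.

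The map $F$ is $1$-Lipschitz. So the maps $F\circ\pi$, where $\pi$ ranges over all universal coverings $\D\rightarrow X$, form a normal family. By the claim, this family has no constant limits. Let $g$ be a non-constant meromorphic function on $Y$. Then $g\circ F$ is Lipschitz and has finitely many critical values. The maps $g\circ F\circ\pi$ have no constant limits either, which gives Definition \ref{Nm}(3) for some $m$.
\end{proof}

\begin{prop}\label{rigid}
For each $m$ there is $\sigma>0$ with the following property. Suppose $(f,S)$ and $(\tilde f,S)$ lie in $\mathcal{N}_m$, and $w:\D\rightarrow\D$ is a $4$-quasiconformal homeomorphism with $d_{\Chat}(f,\tilde f\circ w)\leq\sigma$ on $\D$. Then $w$ has the same boundary values as an element of $\Aut(\D)$.
\end{prop}

\begin{proof}
The image under $w$ of a ball of radius $1/2$ contains a ball of definite radius. By compactness of $\mathcal{N}_m$, there is $\varepsilon_0=\varepsilon_0(m)>0$ such that this image contains the center of a ball of radius $2\varepsilon_0$ on which $\tilde f$ is injective. Call a holomorphic map $g$ from an open subset of $\D$ into $\D$ a \emph{solution} if
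\[ \tilde f\circ g=f\quad\textrm{and}\quad d_\D(g,w)\leq\varepsilon_0. \]
By the choice of $\varepsilon_0$, two solutions on a ball of radius $1/2$ agree on an open subset, and hence they coincide.

We claim that if $\sigma$ is small, there is a solution on every ball of radius $1$. If not, take counterexamples $f_n,\tilde f_n,S_n,w_n$ with $\sigma_n\rightarrow0$. We may assume that the ball is centered at $0$, that $w_n(0)=0$, and that these data converge to $f,\tilde f,S,w$. Then $f=\tilde f\circ w$, so $w$ is conformal. After replacing $\tilde f_n$ by $\tilde f_n\circ w$ and $w_n$ by $w^{-1}\circ w_n$, we may assume that $w$ is the identity and $f=\tilde f$.

We show that every point $p$ is the center of a disc on which, for large $n$, there are holomorphic maps $g_n$ converging to the identity with $\tilde f_n\circ g_n=f_n$. This is clear if $p$ is not critical for $f$. Suppose $f$ has local degree $\ell\geq2$ at $p$. We may assume $f(p)\neq\infty$. The set $S_n$ has exactly one point $s_n$ near $f(p)$, and $s_n\rightarrow f(p)$. In a small disc about $p$, the function $f_n-s_n$ has $\ell$ zeros and $f_n'$ has $\ell-1$ zeros, counted with multiplicity. Each zero of $f_n'$ there is a zero of $f_n-s_n$. This forces $f_n-s_n$ to have a single zero, of order $\ell$. The same holds for $\tilde f_n$. So near $p$ we can write
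\[ f_n-s_n=h_n^\ell,\qquad\tilde f_n-s_n=\tilde h_n^\ell, \]
where $h_n$ and $\tilde h_n$ converge to the same univalent function. We take $g_n:=\tilde h_n^{-1}\circ h_n$.

Finitely many of these discs cover the closed ball of radius $1$. For large $n$ the maps $g_n$ agree on overlaps, as one sees near a non-critical point of $f$. They define a solution, and this contradiction proves the claim.

By uniqueness, the local solutions define a holomorphic map $g:\D\rightarrow\D$ at bounded distance from $w$. It is proper and properly homotopic to $w$, so it has degree one. Thus $g\in\Aut(\D)$, and $g$ has the same boundary values as $w$.
\end{proof}

\section{Counting Deformations}\label{counting}

It remains to show that uniform functions are rare on amenable surfaces.

\begin{thm}\label{meagre}
Let $X$ be a non-compact amenable hyperbolic surface with $\inj(X)>0$. For each $m$, the set $\mathcal{U}_m$ of points of $\Teich(X)$ whose surface carries an $m$-uniform function is nowhere dense.
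\end{thm}

We use two groups of known facts. First, suppose $X$ is non-compact with $\inj(X)>0$, and $G$ is a connected graph of bounded degree which is quasi-isometric to $X$. Then $\lambda_0(X)>0$ if and only if $G$ has positive Cheeger constant. This is Kanai's theorem \cite{Kan}, combined with the inequalities of Cheeger and Buser \cite{Bus}. In particular, amenability is quasiconformally invariant for these surfaces. So is the existence of a positive lower bound, or of an upper bound, for the injectivity radius, by the distortion properties recalled in Section \ref{functions}.

Second, we use the Bers embedding (see \cite{GL}). Write $X=\D/\Gamma$. For a quadratic differential $q$ on $\D$ put $\langle q\rangle(z):=(1-|z|^2)^2|q(z)|$. Let $Q^\infty(X)$ be the space of $\Gamma$-invariant holomorphic quadratic differentials with $\|q\|:=\sup\langle q\rangle<\infty$. Given a quasiconformal homeomorphism $w$ of $\D$, let $W$ be a quasiconformal map of $\Chat$ with coefficient $\mu(w)$ on $\D$ and $0$ outside. Let $\beta(w)$ be the Schwarzian derivative of $z\mapsto\overline{W(1/\overline z)}$ on $\D$. Then:
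\begin{itemize}
\item $\beta(w)$ depends only on the boundary values of $w$, up to postcomposition with $\Aut(\D)$. Precomposing $w$ with an automorphism pulls back $\beta(w)$.
\item $\beta$ induces a homeomorphism of $\Teich(X)$ onto an open neighborhood of $0$ in $Q^\infty(X)$.
\item If $w_n\rightarrow w$ locally uniformly, with bounded dilatation, then $\beta(w_n)\rightarrow\beta(w)$ locally uniformly. Indeed, if $W$ is any limit of the normalized maps $W_n$, then $W\circ w^{-1}$ is conformal on $\D$.
\end{itemize}

The next Lemma provides a definite number of independent moduli per unit area.

\begin{lem}\label{peaks}
Let $\inj(X)>0$. There are constants $L$ and $C_0\geq1$, a maximal $L$-separated set $\{x_i\}\subset X$, points $y_i$ with $d_X(x_i,y_i)\leq1$, and differentials $q_i\in Q^\infty(X)$ such that
\[ \sum_j\langle q_j\rangle\leq C_0\textrm{ on }X,\qquad\langle q_i\rangle(y_i)=1,\qquad\sum_{j\neq i}\langle q_j\rangle(y_i)\leq\frac12. \]
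\end{lem}

\begin{proof}
For $a\in\D$ let $k_a(z):=(1-|a|^2)^2(1-\overline az)^{-4}$, so that
\begin{equation}\label{kdecay}
\langle k_a\rangle(z)=\cosh^{-4}(d_\D(z,a)/2)\leq16e^{-2d_\D(z,a)}.
\end{equation}
Automorphisms of $\D$ permute these differentials, up to unimodular factors. Let $\Theta_\Gamma k_a:=\sum_{\gamma\in\Gamma}\gamma^*k_a$ be the Poincar\'e series. Put $s:=\min(\inj(X),1)$. For any $s$-separated set $E\subset\D$, any $z\in\D$ and any $R\geq0$,
\begin{equation}\label{tail}
\sum_{p\in E,\ d_\D(z,p)\geq R}e^{-2d_\D(z,p)}\leq C(s)e^{-R}.
\end{equation}

We claim there is $c>0$ such that every ball of radius $1$ in $\D$ contains points $a,y$ with $\langle\Theta_\Gamma k_a\rangle(y)\geq c$. If not, move the centers of a sequence of bad balls to $0$. Along a subsequence, the conjugated groups converge geometrically to a group $\Gamma'$ whose non-trivial elements move every point by at least $s$. By (\ref{kdecay}) and (\ref{tail}), the Poincar\'e series converge as well. Hence $\Theta_{\Gamma'}k_a\equiv0$ for all $a$ near $0$. Expanding $(1-\overline az)^{-4}$ in powers of $\overline a$, we find that $\Theta_{\Gamma'}$ annihilates all polynomials. By density it annihilates all integrable holomorphic functions on $\D$. But $\Theta_{\Gamma'}$ maps these onto the integrable holomorphic quadratic differentials on $\D/\Gamma'$, and this space is zero only for the thrice-punctured sphere (see \cite{GL}). As $\D/\Gamma'$ has no cusps, the claim follows.

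Let $L\geq3$, and let $\{x_i\}$ be a maximal $L$-separated set. Apply the claim to the ball about a lift of $x_i$ to obtain $a_i$ and $y_i$. Let $q_i$ be $\Theta_\Gamma k_{a_i}$, scaled so that $\langle q_i\rangle(y_i)=1$. The union of the orbits $\Gamma a_j$ is $s$-separated, and for $j\neq i$ the orbit $\Gamma a_j$ is at distance at least $L-2$ from $y_i$. By (\ref{kdecay}) and (\ref{tail}), the first sum in the statement is bounded and the last is $O(e^{-L})$. We take $L$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{meagre}]
Suppose $\mathcal{U}_m$ is dense in some non-empty open set. The hypotheses are quasiconformally invariant, so after changing the base point we may assume that this set contains $X$. Apply Lemma \ref{peaks}. Choose $\kappa>0$ so that the ball $\{\|q\|<2C_0\kappa\}$ lies in the image of the open set under $\beta$, and so that all its points are represented by $2$-quasiconformal maps.

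For a finite set $I$ of indices, let $I^R$ be the set of $j$ with $d_X(x_j,x_i)\leq R$ for some $i\in I$. For $R\geq3L$, join two points of $\{x_i\}$ when their distance is at most $R$. This graph has bounded degree and is quasi-isometric to $X$, so its Cheeger constant is $0$. Hence there is a finite non-empty set $I$ with
\begin{equation}\label{folner}
|I^R|\leq2|I|.
\end{equation}
Since $X$ is unbounded, (\ref{folner}) forces $|I|\rightarrow\infty$ as $R\rightarrow\infty$. Using larger values of $R$, we see that for each fixed $R$ there are arbitrarily large sets $I$ satisfying (\ref{folner}).

Let $\sigma$ be given by Proposition \ref{rigid}. Consider the maps $f\circ w:X\rightarrow\Chat$, where $w:X\rightarrow X'$ is $2$-quasiconformal and $f$ is $m$-uniform on $X'$. Their lifts to $\D$ have a common modulus of continuity. So there is an integer $A$ such that, on any closed ball of radius $L$, these maps fall into at most $A$ classes of uniform diameter at most $\sigma$. Put $J:=2A^2$. Note that $J$ does not depend on $R$.

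Now fix $R$. The non-empty $1/m$-separated subsets of $\Chat$ fall into a finite number $N_R$ of classes of Hausdorff diameter at most $1/R$. Choose $I$ satisfying (\ref{folner}) and $2^{|I|}>N_R$. For each $t\in\{1,\ldots,J\}^I$, density gives a $2$-quasiconformal map $w_t:X\rightarrow X_t$ with
\[ \Big\|\beta(w_t)-\frac\kappa J\sum_{i\in I}t_iq_i\Big\|<\frac{\kappa}{8J}, \]
and an $m$-uniform function $f_t$ on $X_t$, with associated set $S_t$. If $t\neq t'$ and $i\in I$ maximizes $|t_i-t_i'|$, then Lemma \ref{peaks} gives
\begin{equation}\label{separated}
\langle\beta(w_t)-\beta(w_{t'})\rangle(y_i)\geq\frac\kappa{2J}-\frac\kappa{4J}=\frac\kappa{4J}.
\end{equation}

Assign to $t$ the class of $S_t$ and, for each $j\in I^R$, the class of $f_t\circ w_t$ on the closed ball of radius $L$ about $x_j$. The number of possible outcomes is at most
\[ N_RA^{2|I|}<J^{|I|}. \]
So two distinct parameters $t,t'$ have the same outcome. Choose $i$ as in (\ref{separated}). Then $S_t$ and $S_{t'}$ are within $1/R$ of each other, and
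\[ d_{\Chat}(f_t\circ w_t,f_{t'}\circ w_{t'})\leq\sigma \]
on the ball of radius $R-L-1$ about $y_i$.

Lift these maps to $\D$, so that $0$ lies over $y_i$ and both quasiconformal maps fix $0$. Let $R\rightarrow\infty$ along a sequence for which all the data converge. We obtain $(f,S),(\tilde f,S)\in\mathcal{N}_m$ and $2$-quasiconformal homeomorphisms $w,\tilde w$ of $\D$ with
\[ d_{\Chat}(f\circ w,\tilde f\circ\tilde w)\leq\sigma\textrm{ on }\D,\qquad\langle\beta(w)-\beta(\tilde w)\rangle(0)\geq\frac\kappa{4J}. \]
By the first inequality and Proposition \ref{rigid}, the map $\tilde w\circ w^{-1}$ has the boundary values of an automorphism. Hence $\beta(w)=\beta(\tilde w)$, which contradicts the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}(2)]
If $X$ is compact, then only countably many points of $\Teich(X)$ have an equilateral triangulation, and these form a meagre set. If $X$ is non-compact, then by Lemma \ref{tritofun} every point with a uniform equilateral triangulation lies in $\bigcup_m\mathcal{U}_m$. This set is meagre by Theorem \ref{meagre}.
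\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The injectivity radius of each surface in $\Teich(X)$ lies between two positive constants. By Lemma \ref{fttofun}, those which admit a finite type map to some compact hyperbolic surface lie in the meagre set $\bigcup_m\mathcal{U}_m$. By Baire's theorem, the remaining surfaces are dense in $\Teich(X)$.
\end{proof}

\begin{thebibliography}{McM}

\bibitem[AIM]{AIM} K. Astala, T. Iwaniec and G. Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, 2009.

\bibitem[Bel]{Bel} G. V. Belyi, \emph{Galois extensions of a maximal cyclotomic field}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{43} (1979), 267--276.

\bibitem[Bis]{Bis} C. J. Bishop, \emph{Constructing entire functions by quasiconformal folding}, Acta Math. \textbf{214} (2015), 1--60.

\bibitem[BLU]{BLU} C. J. Bishop, K. Lazebnik and M. Urba\'nski, \emph{Equilateral triangulations and the postcritical dynamics of meromorphic functions}, Math. Ann. \textbf{387} (2023), 1777--1818.

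\bibitem[BR]{BR} C. J. Bishop and L. Rempe, \emph{Non-compact Riemann surfaces are equilaterally triangulable}, Invent. Math. \textbf{244} (2026), 1--43; arXiv:2103.16702.

\bibitem[Bro]{Bro} R. Brooks, \emph{The fundamental group and the spectrum of the Laplacian}, Comment. Math. Helv. \textbf{56} (1981), 581--598.

\bibitem[Bus]{Bus} P. Buser, \emph{A note on the isoperimetric constant}, Ann. Sci. \'Ecole Norm. Sup. \textbf{15} (1982), 213--230.

\bibitem[Dem]{Dem} J.-P. Demailly, \emph{Complex analytic and differential geometry}, Institut Fourier, Grenoble, 2012.

\bibitem[Eps]{Eps} A. L. Epstein, \emph{Towers of finite type complex analytic maps}, Ph.D. thesis, City University of New York, 1993.

\bibitem[GL]{GL} F. P. Gardiner and N. Lakic, \emph{Quasiconformal Teichm\"uller theory}, American Mathematical Society, 2000.

\bibitem[GV]{GV} A. Georgakopoulos and F. Vigolo, \emph{Triangulating surfaces quasi-isometrically}, arXiv:2603.21189.

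\bibitem[Gro]{Gro} M. Gromov, \emph{Topological invariants of dynamical systems and spaces of holomorphic maps I}, Math. Phys. Anal. Geom. \textbf{2} (1999), 323--415.

\bibitem[Kan]{Kan} M. Kanai, \emph{Rough isometries, and combinatorial approximations of geometries of non-compact Riemannian manifolds}, J. Math. Soc. Japan \textbf{37} (1985), 391--413.

\bibitem[Kar]{Kar} H. Karcher, \emph{Riemannian center of mass and mollifier smoothing}, Comm. Pure Appl. Math. \textbf{30} (1977), 509--541.

\bibitem[McM]{McM} C. McMullen, \emph{Amenability, Poincar\'e series and quasiconformal maps}, Invent. Math. \textbf{97} (1989), 95--127.

\bibitem[Sul]{Sul} D. Sullivan, \emph{Related aspects of positivity in Riemannian geometry}, J. Differential Geom. \textbf{25} (1987), 327--351.

\bibitem[Vas]{Vas} S. Vasudevan, \emph{Large genus bounds for the distribution of triangulated surfaces in moduli space}, arXiv:2108.07241.

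\bibitem[VS]{VS} V. A. Voevodskii and G. B. Shabat, \emph{Equilateral triangulations of Riemann surfaces, and curves over algebraic number fields}, Dokl. Akad. Nauk SSSR \textbf{304} (1989), 265--268.

\end{thebibliography}

\end{document}
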